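# The lowest critical polarization for persistent currents in spinor Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent flow in a two-component ring condensate requires a critical spin polarization, which is $P_z\approx0.64$ in experiment and $P_z\approx0.89$ in the dissipative simulations of Yakimenko *et al.* We determine how far the trap can lower this threshold when neither the trap nor the interaction depends on spin. The answer is $P_z=1/2$, whatever the winding numbers. In a hollow ring, one quantum of circulation around the empty core gives both components a nonzero Landau velocity. Currents with winding numbers proportional to the ring radius can then be made stable at any $1/2<P_z<1$. Conversely, at fixed chemical potentials, every stable excited state in any trap has at least three quarters of its atoms in one component. At fixed populations the same bound holds for rotationally symmetric states in which every component circulates. All results are proved analytically within mean-field theory.

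---

Quantized flow around a ring is a direct test of superfluidity, and toroidal traps make it accessible in atomic Bose-Einstein condensates [1,2]. A second spin state weakens the flow, because it can fill the density hole needed for a phase slip. Beattie *et al.* [3] prepared two spin states of $^{87}$Rb with winding number $q=3$. They found long-lived flow only when the polarization $P_z=(N_1-N_2)/(N_1+N_2)$ exceeded about $0.64$. Yakimenko *et al.* [4] obtained a similar threshold from two-dimensional dissipative Gross-Pitaevskii equations (GPEs) and identified the route by which vortices escape. Their value was $P_z\approx0.89$, and they named the trap shape and the form of the damping as possible causes of the difference.

Analytic results exist for the one-dimensional ring [5–8]. For spin-independent interactions, a uniform current is a local energy minimum only if the minority component is at rest. A majority winding number $q$ then requires $P_z>1-1/(2q^2)$ [7,8]. This threshold is $1/2$ for $q=1$ and $17/18$ for $q=3$, and it tends to one for fast flow. A common flow of both components is never a minimum, since the spin waves are quadratic and the Landau velocity vanishes. Finite width [9] and Josephson barriers [10] have been studied numerically. Stable common flow has been obtained by breaking the spin symmetry, through miscible interactions [6,11] or a coherent coupling [3,11].

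Here we ask what the best trap can achieve if the spin symmetry is kept. We first construct traps in which both components circulate stably, with arbitrary winding numbers, at polarizations arbitrarily close to $1/2$. We then prove that this value is optimal. The second proof needs no explicit solution and applies to any number of components.

*Model* – We set $\hbar=M=1$ and consider $m$ components with the energy

$$
E=\int_\Omega\Big(\tfrac12\sum_j|\nabla\psi_j|^2+Vn+\tfrac g2 n^2\Big),\qquad n=\sum_j n_j,\quad n_j=|\psi_j|^2 . \tag{1}
$$

The trap is a bounded connected domain $\Omega$ in one, two or three dimensions, with hard walls and a bounded potential $V$. Equation (1) is the spin-independent part of the Hamiltonian of Ref. [4]. Uniform Zeeman energies are absorbed in the chemical potentials $\mu_j$. The dissipative GPEs [4,12] are

$$
(i-\gamma)\,\partial_t\psi_j=(h-\mu_j)\psi_j,\qquad h=-\tfrac12\Delta+V+gn , \tag{2}
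$$

where $\gamma(\mathbf r)$ lies between two positive constants. We treat two protocols: (a) the $\mu_j$ are fixed by a reservoir, and (b) they are adjusted in time to keep the populations $N_j$ fixed. Atom loss is neglected.

A stationary state obeys $h\psi_j=\mu_j\psi_j$. Under $\psi\to\psi+\xi$, the second-order change of $K=E-\sum_j\mu_jN_j$ is

$$
Q(\xi)=\sum_j\big(\xi_j,(h-\mu_j)\xi_j\big)+2g\int(\psi\cdot\xi)^2 , \tag{3}
$$

where $(\cdot,\cdot)$ is the $L^2$ product and $\psi\cdot\xi=\mathrm{Re}\sum_j\psi_j^*\xi_j$. All variations are admissible in protocol (a). In protocol (b), admissible variations obey $\mathrm{Re}(\psi_j,\xi_j)=0$ for each $j$.

We call a state *stable* if $Q\ge0$ on admissible variations. We call it *strictly stable* if $Q\ge0$ on all variations and $Q$ vanishes only on the constant phase rotations of the components. Since the operator of $Q$ has discrete spectrum, a strictly stable state is a strict local minimum of $K$ in $H^1$, up to these phases.

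These notions govern the dynamics. In both protocols $dK/dt=-2\int\gamma|\partial_t\psi|^2$, with $K$ defined by the stationary $\mu_j$. A solution starting near a strictly stable state therefore remains near it, up to phases.

For the converse, let $\mathcal L$ be the operator of $Q$ on admissible variations. Discreteness of its spectrum gives $\|\mathcal L\xi\|^2\ge-cQ(\xi)$ with $c>0$. Along the linearized flow,

$$
dQ/dt=-2\int\gamma|\partial_t\xi|^2\le-c'\|\mathcal L\xi\|^2\le cc'Q
$$

with $c'>0$. A negative $Q$ thus grows exponentially. This is the usual dissipation-induced instability [13], and it occurs for every $\gamma(\mathbf r)$.

*Stable currents in a hollow ring* – Let $(r,\theta,z)$ be cylindrical coordinates, and write $r=R+\rho\cos\phi$, $z=\rho\sin\phi$. The trap is the hollow torus $1<\rho<1+d$ with $V=0$, where $d\le1$. Its cross section is an annulus $A$. We take two components and normalize $N_1+N_2=1$, so that $N_{1,2}=(1\pm P_z)/2$.

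**Result 1.** *Fix $1/2<P_0\le P_1<1$ and $\kappa>3/[4(2P_0-1)]$. For every sufficiently small $d$ there are $v_0>0$ and $R_0$ with the following property. Let $R\ge R_0$ and $g=8\pi^2\kappa Rd/3$. Then, for every $P_z\in[P_0,P_1]$ and all integers $|q_1|,|q_2|\le v_0R$, there is a strictly stable state*

$$
\psi_j=(2\pi r)^{-1/2}\,u_j(\rho,\phi)\,e^{iq_j\theta} \tag{4}
$$

*of polarization $P_z$. Around the empty core, $u_1$ winds once and $u_2$ does not wind.*

The state has the topology of a vorton or skyrmion, in which one component circulates along a vortex ring of the other [14–16]. Those solitons were studied for phase-separating interactions. Longitudinal oscillations of the filling of a vortex ring are discussed in Ref. [17]. In our case the interaction is exactly spin independent. The derivation has three steps.

(i) We begin with the cross section of a straight tube. Put $G=g/(2\pi R)=4\pi\kappa d/3$ and minimize

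$$
E_\perp=\int_A\big(\tfrac12|\nabla u|^2+\tfrac G2|u|^4\big)
$$

over $u_j=f_j(\rho)e^{il_j\phi}$, with $l_1=1$, $l_2=0$ and $\int_A f_j^2=N_j$. A minimizer with $f_j>0$ exists by the direct method. It solves $L_jf_j=0$, where

$$
L_j=-\tfrac12\big(\partial_\rho^2+\rho^{-1}\partial_\rho\big)+\frac{l_j^2}{2\rho^2}+G|u|^2-\mu_j .
$$

Since $f_j$ is positive, $L_j\ge0$, and its kernel on radial functions is spanned by $f_j$.

Set $\rho=1+sd$ and $F_j(s)=\sqrt{2\pi\rho d}\,f_j$. Then

$$
E_\perp=\int_0^1\!ds\Big[\sum_j\Big(\frac{F_j'^2}{2d^2}+\frac{l_j^2-\frac14}{2\rho^2}F_j^2\Big)+\frac{\kappa}{3\rho}(F_1^2+F_2^2)^2\Big]. \tag{5}
$$

Comparison with the trial functions $\sqrt{2N_j}\sin\pi s$ gives $\sum_j\int(F_j'^2-\pi^2F_j^2)=O(d^2)$. Hence $F_j\to\sqrt{2N_j}\sin\pi s$ in $H^1$, and so uniformly, as $d\to0$. It follows that $G|u|^2$ stays bounded and that the gap of $L_j$ is at least $3\pi^2/(2d^2)-O(1)$. These estimates are uniform for $P_z\in[P_0,P_1]$.

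Write a general variation as $\xi_j=e^{il_j\phi}(a_j+ib_j)$, with real $a_j$ and $b_j$. Integrating by parts in $\phi$ and completing a square, we find the second variation

$$
\begin{aligned}
Q_\perp={}&\sum_j\big[(a_j,L_ja_j)+(b_j,L_jb_j)\big]+2G\int_A(f_1a_1+f_2a_2)^2\\
&+\sum_j\int_A\frac{(\partial_\phi a_j)^2+(\partial_\phi b_j+2l_ja_j)^2-4l_j^2a_j^2}{2\rho^2}.
\end{aligned} \tag{6}
$$

The angular harmonics $k=0,1,2,\dots$ decouple.

For $k=0$ the last line of Eq. (6) vanishes, so $Q_\perp\ge0$. Equality requires $b_j\propto f_j$ and $a_j=t_jf_j$, with $t_1f_1^2+t_2f_2^2=0$. The ratio $f_1/f_2$ is not constant, because otherwise the equations $L_jf_j=0$ would give $1/(2\rho^2)=\mu_1-\mu_2$ throughout $A$. Hence $t_1=t_2=0$, and only the two phase modes remain.

This is the stabilizing mechanism. The centrifugal force around the core displaces one profile from the other. Atoms can then no longer be moved between the components at zero cost.

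For $k\ge2$ we have $k^2\ge4l_j^2$, so again $Q_\perp\ge0$. Equality forces $a_2=0$, then $a_1=0$ through the interaction term, and finally $b_j=0$.

For $k=1$ we drop the nonnegative terms containing $b_j$ and obtain $Q_\perp\ge S(a)$, where

$$
S(a)=\sum_j(a_j,L_ja_j)+\int_A\Big[\frac{a_2^2-3a_1^2}{2\rho^2}+2G(f_1a_1+f_2a_2)^2\Big]. \tag{7}
$$

This form contains no angular derivative, so it suffices to test it on radial functions. Write $a_j=t_jf_j+a_j^\perp$ with $a_j^\perp\perp f_j$. For $a^\perp=0$, the form converges as $d\to0$ to

$$
\tfrac12\big(N_2t_2^2-3N_1t_1^2\big)+2\kappa\,(N_1t_1+N_2t_2)^2 . \tag{8}
$$

The coefficient of $t_2^2$ is positive, and the determinant is $N_1N_2[\kappa(2P_z-1)-\frac34]>0$. This is the known criterion for a one-dimensional ring with $q=1$ [5,7].

The integral in Eq. (7) is bounded by a constant times $\|a\|^2$, uniformly in $d$. For small $d$ there are therefore constants $c,C>0$ such that

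$$
S\ge c|t|^2-C|t|\,\|a^\perp\|+\Big(\frac{3\pi^2}{2d^2}-C\Big)\|a^\perp\|^2 .
$$

The right side is positive definite once $d$ is small enough. If $Q_\perp=0$, then $a=0$, and Eq. (6) gives $b=0$.

We now fix such a $d$. We have shown that $Q_\perp\ge0$, and that its kernel $\mathcal Z$ consists of the two phase modes. By discreteness of the spectrum, $Q_\perp$ is coercive in $H^1$ on the real orthogonal complement $\mathcal Z^\perp$.

(ii) Next we bend the tube and add the flow. Inserting Eq. (4) into Eq. (1) gives exactly

$$
E=\int_A\Big[\tfrac12|\nabla u|^2+\sum_j\frac{q_j^2-\frac14}{2r^2}|u_j|^2+\frac{GR}{2r}|u|^4\Big]. \tag{9}
$$

This depends smoothly on $1/R$ and on $v_j=q_j/R$. It reduces to $E_\perp$ when these three parameters vanish.

Take a state $\bar u$ from step (i) and restrict $u$ to the slice $\bar u+\mathcal Z^\perp$. Consider the Euler-Lagrange equation on this slice together with the two population constraints. The derivative of this system with respect to $(u,\mu_1,\mu_2)$ is a coercive form bordered by two independent constraints, so it is invertible.

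The implicit function theorem gives a solution for all nearby values of $(1/R,v_1,v_2,P_z)$, depending continuously on them in $H^1$. The slice is transverse to the phase rotations, which leave $E$ and $N_j$ unchanged. The solution is therefore stationary without the restriction, and Eq. (4) solves the three-dimensional GPEs. Interior elliptic estimates keep $u$ uniformly close to $\bar u$ on the circle $\rho=1+d/2$, so the windings around the core are preserved.

Let $Q_A$ be the second variation at the new solution within the ansatz (4). By continuity it remains coercive on $\mathcal Z^\perp$. It also annihilates the new phase modes, which span a complementary plane $\mathcal Z_u$. Covering $[P_0,P_1]$ by finitely many neighborhoods, we obtain $\epsilon,\delta>0$ such that

$$
Q_A(\xi)\ge\epsilon\,\mathrm{dist}_{L^2}(\xi,\mathcal Z_u)^2 \tag{10}
$$

whenever $1/R\le\delta$, $|v_j|\le\delta$ and $P_z\in[P_0,P_1]$.

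(iii) It remains to treat perturbations that vary along the ring. Write them as $(2\pi r)^{-1/2}e^{iq_j\theta}\xi_j(\rho,\phi,\theta)$. Let a prime denote $\partial_\theta$, and let $(\cdot,\cdot)_r$ be the product on $A$ with weight $r^{-2}$. Then

$$
Q=\oint\frac{d\theta}{2\pi}\Big[Q_A(\xi)+\tfrac12\|\xi'\|_r^2+\sum_jq_j\,\mathrm{Im}(\xi_j,\xi_j')_r\Big]. \tag{11}
$$

At each $\theta$, split $\xi_j=\zeta_j+i\chi_j(\theta)u_j$, with $\chi_j$ real and $\mathrm{Re}(iu_j,\zeta_j)_r=0$. The part of the last term in Eq. (11) that is quadratic in $\chi_j$ vanishes. An integration by parts gives

$$
\oint\mathrm{Im}(\xi_j,\xi_j')_r=\oint\mathrm{Im}\big(\zeta_j,\ \zeta_j'+2i\chi_j'u_j\big)_r .
$$

By orthogonality, the norm of the second argument is at most $2\|\xi_j'\|_r$. Since $r\ge R-2$, Eq. (10) implies $Q_A(\xi)\ge\epsilon(R-2)^2\|\zeta\|_r^2$. With $q=\max_j|q_j|$ we conclude that

$$
Q\ge\oint\frac{d\theta}{2\pi}\Big[\epsilon(R-2)^2\|\zeta\|_r^2-2q\|\zeta\|_r\|\xi'\|_r+\tfrac12\|\xi'\|_r^2\Big]. \tag{12}
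$$

The bracket is positive definite under the Landau-type condition $q<(R-2)\sqrt{\epsilon/2}$. This holds for $R_0=\max(4,1/\delta)$ and $v_0=\min(\delta,\sqrt\epsilon/3)$. Then $Q=0$ requires $\zeta=0$ and $\xi'=0$, which leaves only constant phases. This proves Result 1.

The thin-wall limit was needed only to make Eq. (7) positive. The same conclusion holds for a hollow tube of any thickness and any bounded radial potential, provided that this one radial form is positive definite.

The argument of step (ii) can also be applied to the three-dimensional state at fixed $R$. It shows that the state survives sufficiently small azimuthal roughness of the potential. It likewise survives sufficiently small differences between the scattering lengths, of either sign.

*Universal bound on the polarization* – We now return to an arbitrary trap and an arbitrary number of components, with $N=\sum_jN_j$. We say that a stationary state is *at rest* if all its components are multiples of the positive ground state of $h$. Any state with a current, a vortex or a node is therefore not at rest.

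**Result 2.** *In protocol (a), a stable state is either at rest or satisfies*

$$
\max_jN_j\ge\tfrac34N . \tag{13}
$$

*In protocol (b), Eq. (13) holds for every stable state such that some rotation leaves the trap invariant and multiplies each occupied component by a phase factor different from one.*

For two components, Eq. (13) reads $|P_z|\ge1/2$. The symmetry hypothesis is satisfied by all states of the form (4) with $q_1q_2\ne0$ in any axisymmetric trap.

The idea of averaging the second variation over tangential projections of constant vectors comes from Leung's theorem on harmonic maps into spheres [18]. That theorem has been extended to maps with a potential [19]. To reach the sharp constant, we weight the components unequally and add an identity that follows from the GPEs.

We discard empty components and assume that at least two remain. We order them so that $\mu_1\ge\mu_2\ge\dots$, and put $\lambda=\mu_1-\mu_2$. Regard $\psi$ as a vector in $\mathbb R^{2m}$ with coordinates $\psi_\alpha$, and let $\mu_\alpha$ be the chemical potential of the component containing $\alpha$. Choose positive weights $B_\alpha$, constant within each component, and write

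$$
B_\alpha\psi_\alpha=\eta\,\sigma_\alpha,\qquad \eta\ge0,\qquad \sum_\alpha\sigma_\alpha^2=1 .
$$

We use the abbreviations

$$
\langle F\rangle=\int\eta^2F,\qquad U=\sum_\alpha\mu_\alpha\sigma_\alpha^2-\tfrac12|\nabla\sigma|^2 .
$$

Zeros of $\psi$ cause no difficulty. For a smooth function $f$ on the unit sphere, $\eta f(\sigma)$ is a Lipschitz function of $\psi$ that vanishes at $\psi=0$. It therefore lies in $H^1_0$, and its gradient vanishes almost everywhere on the zero set of $\psi$. Also $\eta\nabla\sigma\in L^2$.

Multiply $h(\eta\sigma_\alpha)=\mu_\alpha\eta\sigma_\alpha$ by $f\eta\sigma_\alpha$, integrate, and sum over $\alpha$. This gives $(\eta f,h\eta)=\langle Uf\rangle$, in the sense of quadratic forms. For two smooth functions $f,\tilde f$ of $\sigma$ we have

$$
\nabla(\eta f)\cdot\nabla(\eta\tilde f)=\nabla\eta\cdot\nabla(\eta f\tilde f)+\eta^2\nabla f\cdot\nabla\tilde f ,
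$$

and hence

$$
(\eta f,h\,\eta\tilde f)=\big\langle\tfrac12\nabla f\cdot\nabla\tilde f+Uf\tilde f\big\rangle . \tag{14}
$$

The trap and the interaction no longer appear. Taking $\tilde f=\sigma_\alpha$ gives

$$
\big\langle\tfrac12\nabla\sigma_\alpha\cdot\nabla f\big\rangle=\big\langle(\mu_\alpha-U)\,\sigma_\alpha f\big\rangle . \tag{15}
$$

For each $\alpha$ we define a trial variation

$$
\xi^{(\alpha)}_\beta=\eta\Big(\delta_{\alpha\beta}-\frac{B_\beta}{B_\alpha}\sigma_\alpha\sigma_\beta\Big). \tag{16}
$$

It satisfies $\psi\cdot\xi^{(\alpha)}=0$ pointwise, so the last term of Eq. (3) vanishes.

It is also admissible in protocol (b) under the symmetry hypothesis. Indeed, $\mathrm{Re}\,\psi_j^*\xi^{(\alpha)}_j$ equals $\psi_\alpha$ times a function of the densities. The rotation leaves that function unchanged and multiplies the component containing $\alpha$ by a phase factor other than one. The integral therefore vanishes.

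We evaluate $Q(\xi^{(\alpha)})$ with Eq. (14). Equation (15) for the coordinate $\beta$, with $f=\sigma_\alpha^2\sigma_\beta$, yields

$$
\big\langle\tfrac12|\nabla(\sigma_\alpha\sigma_\beta)|^2-(\mu_\beta-U)\sigma_\alpha^2\sigma_\beta^2\big\rangle=\big\langle\tfrac12\sigma_\beta^2|\nabla\sigma_\alpha|^2\big\rangle .
$$

The terms involving $\delta_{\alpha\beta}$ contribute $-\langle(\mu_\alpha-U)(1-2\sigma_\alpha^2)\rangle$. Using Eq. (15) once more, with $f=\sigma_\alpha$, we obtain

$$
Q(\xi^{(\alpha)})=\Big\langle\Big(2+\frac{\sum_\beta B_\beta^2\sigma_\beta^2}{B_\alpha^2}\Big)\tfrac12|\nabla\sigma_\alpha|^2-(\mu_\alpha-U)\Big\rangle . \tag{17}
$$

Now choose $B_\alpha=1$ in component 1 and $B_\alpha=\sqrt3$ in all the others. Let $\sum'$ run over the coordinates outside component 1, and define

$$
y={\sum}'\sigma_\alpha^2,\qquad D'=\tfrac12{\sum}'|\nabla\sigma_\alpha|^2,\qquad D=\tfrac12|\nabla\sigma|^2-D',\qquad \Lambda={\sum}'(\mu_1-\mu_\alpha)\sigma_\alpha^2 .
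$$

These quantities obey

$$
\sum_\beta B_\beta^2\sigma_\beta^2=1+2y,\qquad \mu_1-U=D+D'+\Lambda,\qquad \Lambda\ge\lambda y,\qquad \langle1-2y\rangle=4N_1-3N .
$$

Let $T_j$ be the sum of Eq. (17) over the two coordinates of component $j$. Stability requires $T_1,T_2\ge0$. Since $D'$ includes the gradients of component 2,

$$
\begin{aligned}
T_1&=\big\langle(1+2y)D-2D'-2\Lambda\big\rangle,\\
T_2&\le\big\langle\tfrac13(1+2y)D'-2D-2\Lambda+2\lambda\big\rangle .
\end{aligned} \tag{18}
$$

Next we sum Eq. (15), with $f=(18+4y)\sigma_\alpha$, over the coordinates outside component 1. The result is

$$
0=\big\langle(18+4y)\big[(1-y)(D'+\Lambda)-yD\big]+|\nabla y|^2\big\rangle . \tag{19}
$$

We add Eq. (19) to $11T_1+6T_2$ and use the Cauchy-Schwarz inequality $|\nabla y|^2\le8yD'$. This gives

$$
11T_1+6T_2\le\big\langle-(1-2y)^2D-(2+2y+4y^2)D'+12\lambda-(16+14y+4y^2)\Lambda\big\rangle .
$$

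Finally we use $\Lambda\ge\lambda y$ and the identity

$$
12-16y-14y^2-4y^3=\tfrac{33}{2}(1-2y)-(1-2y)^2\big(y+\tfrac92\big).
$$

Every stable state therefore satisfies

$$
0\le11T_1+6T_2\le\tfrac{33}{2}\,\lambda\,(4N_1-3N)-2\langle D'\rangle . \tag{20}
$$

For $\lambda>0$ this is Eq. (13).

For $\lambda=0$ we need an observation about null vectors. Suppose that the state is stable and that an admissible $\xi$ has $\psi\cdot\xi=0$ and $Q(\xi)=0$. Then $\xi$ minimizes $Q$, so $(h-\mu_j)\xi_j=c_j\psi_j$ with Lagrange multipliers $c_j$. Taking the product with $\psi_j$ gives $c_j=0$, and hence

$$
h\,\xi_j=\mu_j\,\xi_j . \tag{21}
$$

If $\lambda=0$, Eq. (20) gives $\langle D'\rangle=0$. The condition $T_2\ge0$ then gives $\langle D\rangle=\langle\Lambda\rangle=0$. Thus all $\mu_j$ equal one value $\mu$, and Eq. (17) vanishes for every $\alpha$. By Eq. (21), the nonnegative function $\sum_\alpha\xi^{(\alpha)}_\alpha=(2m-1)\eta$ is an eigenfunction of $h$ with eigenvalue $\mu$. So $\mu$ is the nondegenerate lowest eigenvalue, and the state is at rest. A state at rest cannot meet the symmetry hypothesis of protocol (b). This proves Result 2.

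For a balanced gas, the symmetry hypothesis can be removed.

**Result 3.** *In protocol (b), with two components and $N_1=N_2$, every stable state in every trap is at rest.*

If $\mu_1\ne\mu_2$, the components are orthogonal and $\xi=(\psi_2,-\psi_1)$ is admissible. It has $\psi\cdot\xi=0$ and $Q(\xi)=(\mu_1-\mu_2)(N_1-N_2)=0$. Equation (21) would then give $h\psi_2=\mu_1\psi_2$, a contradiction. Hence $\mu_1=\mu_2=\mu$.

We may now use Eq. (17) with $B_\alpha=1$ in any orthonormal basis of $\mathbb R^4$. It becomes

$$
Q(\xi^{(\alpha)})=\big\langle\tfrac32|\nabla\sigma_\alpha|^2-\tfrac12|\nabla\sigma|^2\big\rangle .
$$

The variation (16) is linear in the basis vector and preserves the total density. Admissibility is therefore a single linear condition, and we can choose the basis so that $\alpha=1,2,3$ are admissible.

The three values of $Q$ add up to $-\frac32\langle|\nabla\sigma_4|^2\rangle\le0$, so all three vanish. By Eq. (21), $\sum_{\alpha\le3}\xi^{(\alpha)}_\alpha=\eta(2+\sigma_4^2)$ is a nonnegative eigenfunction with eigenvalue $\mu$. The state is therefore at rest.

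We can now return to the two causes proposed in Ref. [4]. A position-dependent damping changes rates, but it cannot turn an unstable stationary state into a stable one. The trap, in contrast, has a large effect. For $q=3$ it can lower the threshold of the spin-independent gas from $17/18$ to any value above $1/2$, while the minority component keeps its circulation as well. This range extends below both the simulated value $0.89$ and the measured value $0.64$.

We do not claim to explain the measured value, which refers to a different geometry. The small spin-dependent interaction of $^{87}$Rb is also absent from Results 2 and 3. In a sufficiently large ring, a miscible interaction stabilizes flow by itself [11].

*Conclusions* – For a spin-independent two-component condensate and any nonzero winding numbers $q_1,q_2$, the infimum of $|P_z|$ over stable axisymmetric currents, traps and coupling strengths is exactly $1/2$. This holds at fixed chemical potentials and at fixed populations. Hollow rings approach the infimum. They also have a critical velocity that stays positive as the radius grows, although the Hamiltonian has full spin symmetry. At fixed chemical potentials, the bound of three quarters applies to every excited state in every trap.

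Two questions remain open. At fixed populations and without rotational symmetry, we have excluded stable excited states only at $P_z=0$, and we do not know whether the exclusion extends to all $|P_z|<1/2$. We have also not estimated $v_0$ and $R_0$. Thin walls separate the two profiles only slightly, so an experiment would probably need a thicker tube, for which Eq. (7) provides a sufficient stability test.

---

[1] C. Ryu *et al.*, Phys. Rev. Lett. **99**, 260401 (2007).

[2] A. Ramanathan *et al.*, Phys. Rev. Lett. **106**, 130401 (2011).

[3] S. Beattie, S. Moulder, R. J. Fletcher, and Z. Hadzibabic, Phys. Rev. Lett. **110**, 025301 (2013).

[4] A. I. Yakimenko, K. O. Isaieva, S. I. Vilchinskii, and M. Weyrauch, *Stability of persistent currents in spinor Bose-Einstein condensates*, Phys. Rev. A **88**, 051602(R) (2013).

[5] J. Smyrnakis *et al.*, Phys. Rev. Lett. **103**, 100404 (2009).

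[6] K. Anoshkin, Z. Wu, and E. Zaremba, Phys. Rev. A **88**, 013609 (2013).

[7] Z. Wu and E. Zaremba, arXiv:1309.1734.

[8] Z. Wu, E. Zaremba, J. Smyrnakis, M. Magiropoulos, N. K. Efremidis, and G. M. Kavoulakis, arXiv:1312.0869.

[9] S. Bargi, F. Malet, G. M. Kavoulakis, and S. M. Reimann, Phys. Rev. A **82**, 043631 (2010).

[10] S. Chatterjee, N. Pradhan, R. Kanamoto, M. Bhattacharya, and P. K. Mishra, arXiv:2608.23560.

[11] M. Abad, A. Sartori, S. Finazzi, and A. Recati, arXiv:1310.0400.

[12] S. Choi, S. A. Morgan, and K. Burnett, Phys. Rev. A **57**, 4057 (1998).

[13] R. Krechetnikov and J. E. Marsden, Rev. Mod. Phys. **79**, 519 (2007).

[14] R. A. Battye, N. R. Cooper, and P. M. Sutcliffe, arXiv:cond-mat/0109448.

[15] C. M. Savage and J. Ruostekoski, arXiv:cond-mat/0306112; J. Ruostekoski, arXiv:cond-mat/0408376.

[16] M. A. Metlitski and A. R. Zhitnitsky, arXiv:cond-mat/0307559.

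[17] V. P. Ruban, W. Wang, C. Ticknor, and P. G. Kevrekidis, arXiv:2109.08592.

[18] P.-F. Leung, *On the stability of harmonic maps*, in *Harmonic Maps*, Lecture Notes in Mathematics Vol. 949 (Springer, 1982), p. 122.

[19] See T. Chong, Y. Dong, and G. Yang, arXiv:2211.01151, and references therein.
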